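\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bH}{\mathbf H}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\LIM}{LIM}

\title{Arithmetic Dehn surgery and the Sawin--Wood distribution}
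\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sawin and Wood have conjectured a distribution for the Galois group of the maximal unramified extension of a random $\Gamma$-extension of a number field, together with its Artin--Verdier class. We prove unconditionally that, for $p\nmid|\Gamma|$, the pro-$p$ part of their measure is the limiting distribution of a family of Galois groups over number fields. The family is obtained from a single $\Gamma$-extension by an analogue of Dehn surgery along random primes. We compute every moment, allowing roots of unity in the base field, and show that the Artin--Verdier class is equidistributed for every finite $p$-group. The same results hold over $\F_q(t)$ for each fixed $q$ prime to $p$. We also show that the oriented groups obtainable by surgery are exactly those of positive probability. The conjecture itself, in which the field varies and no surgery is performed, remains open.
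\end{abstract}

\maketitle

\section{Introduction}

The non-abelian Cohen--Lenstra heuristics predict how the Galois group of the maximal unramified extension of $K$ is distributed as $K$ runs over the $\Gamma$-extensions of a number field $k$. Their most refined form is due to Sawin and Wood \cite{SW}. They attach to this group a class in its third homology, coming from Artin--Verdier duality, and construct a measure $\nu$ on groups with such a class and an action of $\Gamma$. They obtain $\nu$ from the $\Gamma$-extensions of $\F_q(t)$ in the limit $q\to\infty$. Over number fields they prove that the groups of probability zero do not occur, while the nonzero probabilities rest on the function field analogy and on computation.

In this paper we show that the pro-$p$ part of $\nu$, homology class included, is the limiting distribution of a family of Galois groups over a fixed global field. Instead of varying $K$, we vary the local conditions that define the extension. If a prime is viewed as a knot, then requiring an extension to be unramified there amounts to killing a meridian. At many random primes we kill a random longitude instead, as in Dehn surgery.

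Here is a special case. Fix a cyclic cubic field $K$. Choose a set $S$ of $m$ primes $v\le X$, independently and uniformly among those that split completely in $K(\mu_{4^m})$. For each of them choose uniformly one of the $2^m$ totally ramified cyclic extensions $F_v/\Q_v$ of degree $2^m$. Let $K[S]$ be the largest totally real pro-$2$ extension of $K$ that is unramified outside $S$ and whose completions above each $v\in S$ embed in $F_v$. Define $\Q[S]$ in the same way. Thus $K[\emptyset]$ is the $2$-class field tower of $K$. For a function $f$ of $m$ and $X$ we write
\[\LIM f=c\qquad\text{to mean}\qquad \lim_{m\to\infty}\limsup_{X\to\infty}|f-c|=0.\]

\begin{theorem}\label{cubic}
For every cyclic cubic field $K$ and every finite $2$-group $H$,
\[\LIM\Prob\bigl(\Gal(K[S]/K)\cong H\bigm|\Q[S]=\Q\bigr)=p_H,\]
where $p_H$ is the probability of \cite[Theorem 1.1]{SW}. In particular, with $c=\prod_{i\ge0}(1+4^{-i-3/2})^{-1}$, the trivial group, the Klein four group and the quaternion group of order $8$ occur with probabilities $c$, $c/12$ and $7c/96$.
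\end{theorem}

These are the frequencies that Boston and Bush \cite{BB} inferred from tables of $2$-class towers of cyclic cubic fields. The condition $\Q[S]=\Q$ corresponds to the assumption in \cite{SW} that the base field has no unramified extensions. Its limiting probability is $\prod_{i\ge1}(1+2^{-i})^{-1}=0.419\ldots$.

Our results fall short of \cite[Conjecture 1.3]{SW} in two ways. That conjecture concerns $S=\emptyset$ and varying $K$, and we prove no new case of it. We also treat only $p$-groups.

\subsection{The main theorems}\label{ss-main}

Let $k$ be a number field or $\F_q(t)$, let $K/k$ be a finite Galois extension with group $\Gamma$, and let $p$ be a prime not dividing $|\Gamma|$. Let $n$ be the number of $p$-power roots of unity in $k$.

If $k$ is a number field, let $U$ be the multiset of complex conjugations in $\Gamma$, one for each infinite place of $k$. We assume:
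\begin{itemize}
\item[(H1)] $p$ does not divide the class number of $k$;
\item[(H2)] if $\mu_p\subset K$, then $\mu_p\subset k$;
\item[(H3)] if $n=2$, then some prime of $k$ above $2$ has odd absolute ramification index.
\end{itemize}
Stronger forms of (H1) and (H2) appear in \cite{SW}, and (H3) excludes a phenomenon of Grunwald--Wang type. For $k=\Q$ only (H2) is a restriction. If $k=\F_q(t)$, we assume that $p\nmid q$ and that the infinite place $\infty$ splits completely in $K$, and we put $U=\{1\}$. The analogues of (H1) and (H2) then hold automatically.

For a power $N>1$ of $p$, let $\cP_N$ be the set of finite places of $k$, not above $p$, that split completely in $\cK=K(\mu_{N^2})$. A \emph{framed prime} is a place $v\in\cP_N$ together with one of the $N$ totally ramified cyclic extensions $F_v/k_v$ of degree $N$. For a finite set $S$ of distinct framed primes, let $K[S]$ be the largest pro-$p$ extension of $K$ that is unramified outside $S$, is split at the infinite places, and has completions embedding in $F_v$ above each $v\in S$. Put
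\[\pi_S=\Gal(K[S]/K).\]
This is a finitely generated pro-$p$ group, and $\Gamma$ acts on it by the Schur--Zassenhaus theorem. Its largest quotient with trivial action is $(\pi_S)_\Gamma=\Gal(k[S]/k)$.

Let $H$ be a finite $p$-group with an action of $\Gamma$, and write $G=H\rtimes\Gamma$. Following \cite{SW}, an \emph{oriented group} is a pair $\bH=(H,s)$ with $s\in H_3(G,\Z/n)=H_3(H,\Z/n)^\Gamma$. We call $N$ \emph{large for $H$} if it is divisible by $np$ times the exponent of $H$. For such $N$, Section~\ref{s-class} attaches a fundamental class $[\phi]\in H_3(G,\Z/n)$ to each equivariant homomorphism $\phi\colon\pi_S\to H$. We write $\Sur(\bpi_S,\bH)$ for the number of surjective $\phi$ with $[\phi]=s$.

Let $N=N_m$ be any sequence of powers of $p$ tending to infinity, and let $S$ consist of $m$ independent random framed primes. In a number field, a random prime is uniform among the elements of $\cP_N$ of norm at most $X$. In $\F_q(t)$, its degree is uniform among the multiples of $[\F_q(\mu_{N^2}):\F_q]$ in $[X,2X]$, and the prime is uniform among the elements of $\cP_N$ of that degree. Framings are uniform. We discard the event that two primes coincide, whose probability tends to $0$ as $X\to\infty$.

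\begin{theorem}\label{moments}
For every oriented $p$-group $\bH$,
\[\LIM\E\,\Sur(\bpi_S,\bH)=M_H:=\frac{|H^\Gamma|\,|H^2(G,\Z/n)|}{|H^1(G,\Z/n)|\,|H^3(G,\Z/n)|\prod_{\gamma\in U}|H^\gamma|}.\]
\end{theorem}

The limit is independent of $s$, so the fundamental class is equidistributed. If $H_\Gamma=1$, then $H^1(G,\Z/n)=0$ and $M_H$ is the moment predicted by \cite[Conjecture 1.3]{SW}.

A \emph{level} $\cL$ is the closure of a finite set of finite $\Gamma$-groups under quotients and subdirect products. We write $Y^{\cL}$ for the largest quotient of $Y$ in $\cL$. If $\cL$ consists of $p$-groups and $N$ is large for all of them, the class of the quotient map makes $\pi_S^{\cL}$ an oriented group $\bpi_S^{\cL}$. Let $\nu=\nu_{\Gamma,n,U}$ be the measure of \cite[Theorem 1.8]{SW}, which also gives explicit formulas for the probabilities below.

\begin{theorem}\label{distribution}
We have
\[\LIM\Prob(k[S]=k)=\begin{cases}\prod_{i\ge|U|}(1-p^{-i})&\text{if }n=1,\\ \prod_{i\ge|U|}(1+p^{-i})^{-1}&\text{if }n>1.\end{cases}\]
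For every level $\cL$ of $p$-groups and every oriented group $\bH$ with $H\in\cL$,
\[\LIM\Prob\bigl(\bpi_S^{\cL}\cong\bH\bigm|k[S]=k\bigr)=\nu(\{Y\mid Y^{\cL}\cong\bH\}).\]
\end{theorem}

Sawin and Wood expect the inequalities of \cite[Theorem 1.6]{SW} to be the only constraints on unramified Galois groups that finite quotients can detect. The corresponding statement for the groups $\pi_S$ is true, whichever field $K$ one starts from.

\begin{theorem}\label{support}
Let $\cL$ be a level of $p$-groups and $\bH$ an oriented group with $H\in\cL$ and $H_\Gamma=1$. Then $\bH\cong\bpi_S^{\cL}$ for some $N$ large for $\cL$ and some set $S$ of framed primes if and only if $\nu(\{Y\mid Y^{\cL}\cong\bH\})>0$.
\end{theorem}

\subsection{Relation with prior work}

The measure $\nu$ extends those of Cohen and Lenstra \cite{CL}, Boston, Bush and Hajir \cite{BBH}, Liu, Wood and Zureick-Brown \cite{LWZ}, and Lipnowski, Sawin and Tsimerman \cite{LST}. Away from roots of unity it has a model by random generators and relations \cite{LWZ,Wil}. With roots of unity, Liu \cite{Liu} proposed a model in one case, but $\nu$ was constructed from its moments. Theorem~\ref{distribution} supplies a pro-$p$ model, in which the relations are Frobenius elements. Over $\F_q(t)$, the work of Landesman and Levy \cite{LL} used in \cite{SW} reaches only finitely many moments for each $q$. See \cite{Ell} for a survey.

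Full distributions over number fields are known for various abelian groups in twist families, through work of Gerth \cite{Ger}, Heath-Brown \cite{HB}, Fouvry and Kl\"uners \cite{FK}, Klagsbrun, Mazur and Rubin \cite{KMR}, and Smith \cite{Smi}, among others. In those families twisting changes the local conditions on a fixed Galois module, a point of view made explicit in \cite{KMR}. Our family is a non-abelian counterpart, and the unoriented elementary abelian case of Theorem~\ref{moments} is close to these results. For abelian coefficients, our condition at $v\in S$ is the transverse condition of Mazur and Rubin \cite{MR}. Boston and Ellenberg \cite{BE} gave heuristics for Galois groups with unrestricted tame ramification at random primes.

The topological analogue of Theorem~\ref{distribution} is the distribution of $3$-manifold groups studied by Dunfield and Thurston \cite{DT} and Sawin and Wood \cite{SW3}. The values of cohomology classes on $[\phi]$ are arithmetic Chern--Simons invariants in the sense of Kim \cite{Kim,CKKPY}. Densities for such invariants with gauge group $\Z/2$ were computed in \cite{DKM}.

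We borrow several techniques. The counting of isotropic subspaces goes back to \cite{HB,FK}. Our Chebotarev theorem is proved by Linnik's method as in \cite{DK}, and stronger results of this type appear in \cite{PTW,LOTZ}. Taking differences over cubes of primes is an idea of Smith \cite{Smi}. The spectral sequence count in Lemma~\ref{ratio} is adapted from \cite[\S7]{SW}.

\subsection{Ideas of the proof}

We induct along a central series. Let $V\subset H$ be a central simple $\Gamma$-module, and let $\bar\phi$ be a surjection from $\pi_S$ to $H/V$. Typically $\bar\phi$ is unramified at a positive proportion of the primes of $S$, and these primes can be moved without disturbing $\bar\phi$. We count lifts of $\bar\phi$ with no condition at these primes by global duality, and then detect the missing conditions with characters. The characters that do not oscillate come from reciprocity laws and are counted by the term $E_3^{0,2}$ of the Lyndon--Hochschild--Serre spectral sequence. The dual Selmer group contributes $E_2^{1,1}$.

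The main difficulty is to prove that $\pair\alpha{[\phi]}$ oscillates whenever $\alpha\in H^3(G,\Z/n)$ is not inflated from $G/V$. We have no control over the interaction of a prime with its own conjugates, its spin in the sense of \cite{FIMR}, so the argument must avoid it. We show that one of three things happens. Either $\pair\alpha{[\phi]}$ changes with the framing, or a second or third difference of it is a R\'edei symbol, or it becomes linear in the lift after the coefficients are enlarged from $\mu_n$ to $\mu_{np}$. In the last two cases we reduce to the Chebotarev density theorem.

\subsection{Notation}

Let $\Omega$ be the absolute Galois group of $k$, with subgroups $\Omega_L$ for extensions $L$ and decomposition groups $\Omega_w$ for places $w$. Put $K'=K(\mu_p)$ and $\Delta=\Gal(K'/k)$, a group of order prime to $p$. Let $\mu=\mu_{p^\infty}$, and fix an isomorphism of groups $\mu\cong\Q_p/\Z_p$. Put $e(x)=\exp(2\pi ix)$. For an $\F_p[\Delta]$-module $W$, let $W^*=\Hom(W,\mu_p)$, with pairing $\pair yz$.

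Cochains are continuous, inhomogeneous and normalized. We write $\partial$ for the differential with coefficients in the Galois module $\mu$, and $d$ for all others. We regard $\Z/n\subset\Z/np$ as subgroups of $\mu$ equipped with the trivial action, so that $\Z/n=\mu_n$.

Suppose $n>1$. We then identify $\F_p$ with $\mu_p$. Let $a\mapsto a^\flat$ be the quotient map $\Z/np\to\F_p$ with kernel $\Z/n$. Let $j$ be a set-theoretic section with $j(0)=0$, and let $\cB=d\circ j$ be the Bockstein map. The Galois action on $\mu_{np}$ is $\sigma a=a+a^\flat\zeta(\sigma)$, where $\zeta\colon\Omega\to\mu_p$ is the Kummer character of a generator of $\mu_n$. For Galois cochains $c$ with values in $\Z/np$ we therefore have
\begin{equation}\label{wu}\partial c=dc+\zeta\cup c^\flat.\end{equation}

We use Poitou--Tate duality and the Greenberg--Wiles formula as in \cite[8.6.7, 8.6.10, 8.7.9]{NSW}. The symbol $o(1)$ refers to $X\to\infty$ with $m$ and $N$ fixed.

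\subsection{Outline of the paper}

Section~\ref{s-class} defines the fundamental class and relates it to lifting problems. Section~\ref{s-primes} contains the analytic input and Section~\ref{s-lhs} the group cohomology. Theorem~\ref{moments} is proved in Section~\ref{s-moments}, Theorems~\ref{cubic} and \ref{distribution} in Section~\ref{s-measure}, and Theorem~\ref{support} in Section~\ref{s-nonexistence}.

\section{The fundamental class of a surgery}\label{s-class}

\subsection{Closed maps}

Let $\Pi$ be the Galois group of the maximal pro-$p$ extension of $K$. Fix an identification of the Galois group of that extension over $k$ with $\Pi\rtimes\Gamma$. A \emph{map to $H$} will mean a homomorphism $\phi\colon\Omega\to G$ induced by a continuous equivariant homomorphism $\Pi\to H$. For an $\F_p[\Gamma]$-module $V$, the maps to $V$ give exactly one cocycle in each class of $H^1(k,V)$, and we always use these representatives.

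By Schur--Zassenhaus, we may choose each $\Omega_w$ so that its image in $\Pi\rtimes\Gamma$ is generated by a subgroup of $\Pi$ and a subgroup of $\Gamma$. This is no constraint if $w$ splits completely in $K$. The restriction of one of our cocycles to $\Omega_w$ is then determined by its class in $H^1(k_w,V)$.

For a framed prime $v$, the maximal pro-$p$ quotient of $\Omega_v$ is generated by an inertia element $\tau_v$ and a Frobenius element $\lambda_v$ fixing $F_v$. The other framings correspond to the elements $\lambda_v\tau_v^i$. A homomorphism from $\Omega_v$ to a group of exponent dividing $N$ factors through $\Gal(F_v/k_v)$ if and only if it kills $\lambda_v$. As $\mu_{p^2}\subset k_v$, the Hilbert symbol of order $p$ is alternating. So we can normalize $\tau_v$ to have
\begin{equation}\label{local}
\inv_v(\psi\cup\chi)=\pair{\psi(\lambda_v)}{\chi(\tau_v)}-\pair{\psi(\tau_v)}{\chi(\lambda_v)}
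\end{equation}
for $\psi\in H^1(k_v,W^*)$ and $\chi\in H^1(k_v,W)$.

Given $S$, define a quotient $D_w$ of each $\Omega_w$ by
\[D_w=\begin{cases}\Gal(F_w/k_w)&\text{if }w\in S,\\ \Gal(K_w/k_w)&\text{if $w$ is infinite},\\ \Gal(K_w^{\mathrm{ur}}/k_w)&\text{otherwise.}\end{cases}\]
A map to $H$ is \emph{closed} (for $S$) if its restriction to every $\Omega_w$ factors through $D_w$. The closed maps are the equivariant homomorphisms $\pi_S\to H$.

\begin{lemma}\label{disjoint}
If $L$ is the field cut out by a closed map, then $L\cap\cK=K$.
\end{lemma}

\begin{proof}
As $p\nmid|\Gamma|$, the intersection is $Kk'$ for a $p$-extension $k'$ of $k$ inside $k(\mu_{N^2})$. The extension $Kk'/K$ is unramified at finite places away from $p$ because it is cyclotomic. It is unramified above $p$ and split at infinity because it lies in $L$. The same then holds for $k'/k$, and $k'=k$ by (H1).
\end{proof}

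\begin{lemma}\label{solid}
Let $N$ be large for $H$, let $\phi$ be closed, and let $\alpha\in Z^3(G,\Z/n)$. Then $\phi^*\alpha$ is a coboundary on every $D_w$. For $w\notin S$ we have $H^2(D_w,\mu_n)=0$. For $v\in S$ the map $H^2(D_v,\mu_N)\to\operatorname{Br}(k_v)$ is zero.
\end{lemma}

\begin{proof}
For $w\notin S$ the group $D_w$ has $p$-cohomological dimension at most $1$. For $v\in S$ the group $C=\phi(D_v)$ is cyclic, so $H^3(C,\Z/n)=H^1(C,\Z/n)\cup H^2(C,\Z)$. A class in $H^2(C,\Z)$ pulls back to a multiple of $N/|C|$ in $H^2(D_v,\Z)$, and $n$ divides $N/|C|$. Finally, the classes in $H^2(D_v,\mu_N)$ give the cyclic algebras $(F_v/k_v,a)$ with $a\in\mu_N$. These split because $a$ is an $N$th power in $k_v$.
\end{proof}

\subsection{The class}

The group $H^3(-,\mu)$ vanishes for every $\Omega_w$, including the real ones. By Poitou--Tate it also vanishes for $\Omega$, and for the Galois group of the maximal extension unramified outside a set containing the infinite places and those above $p$.

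Let $a\in Z^3(\Omega,\mu)$. A \emph{trivialization} of $a$ is a family $t=(t_w)$ with $t_w\in C^2(\Omega_w,\mu)$ and $\partial t_w=a|_{\Omega_w}$, such that almost all $t_w$ are unramified. Choose $b$ with $\partial b=a$ and put
\[\int(a,t)=\sum_w\inv_w(t_w-b)\in\Q_p/\Z_p.\]
Unramified $2$-cocycles have invariant $0$, so the sum is finite and the choice of an unramified $t_w$ is immaterial. By reciprocity the sum is independent of $b$. It is additive in $(a,t)$.

For closed $\phi$ we define $[\phi]\in H_3(G,\Z/n)=\Hom(H^3(G,\Z/n),\Q/\Z)$ by
\[\pair\alpha{[\phi]}=\int(\phi^*\alpha,t),\qquad t_w\in C^2(D_w,\Z/n).\]
By Lemma~\ref{solid} such a $t$ exists and its choice is immaterial. If $\alpha=d\theta$, we can take $b$ and all $t_w$ to be $\phi^*\theta$, and the value is $0$. The usual homotopy between conjugation and the identity shows that the choice of decomposition groups is also immaterial.

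The class $[\phi]$ is compatible with equivariant homomorphisms $H\to H'$. It does not change if we remove from $S$ a prime at which $\phi$ is unramified. For $S=\emptyset$ this is the cochain description of the Artin--Verdier trace. Up to sign conventions it differs from the class in \cite{SW} by the unit $|\Gamma|$, since we take the trace over $k$. Scaling orientations by a unit preserves $\nu$.

\subsection{Lifts}\label{ss-lifts}

Let $V\subset H$ be a central subgroup that is a simple $\F_p[\Gamma]$-module. Put $\bar H=H/V$ and $\bar G=G/V$. A normalized section $\sigma\colon\bar G\to G$ gives a cochain $\eta\in C^1(G,V)$ by $g=\eta(g)\sigma(\bar g)$. We have $d\eta=-\beta$, where $\beta\in Z^2(\bar G,V)$ represents the extension. Let $J$ be the image of $H_3(G,\Z/n)$ in $H_3(\bar G,\Z/n)$.

When $n>1$ we will use the following cochains on $G$ with values in $\Z/n$:
\begin{equation}\label{thetas}
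\begin{aligned}
\theta_x&=x\cup\eta,&d\theta_x&=x\cup\beta&&\text{for }x\in Z^1(\bar G,V^*),\\
\theta_\zeta&=d\,j(\eta)+j(\beta),\quad&d\theta_\zeta&=\cB\beta&&\text{if }V=\F_p.
\end{aligned}
\end{equation}
They show that every element of $J$ pairs trivially with $x\cup\beta$ and $\cB\beta$.

Let $N$ be large for $\bar H$, and let $S=S_0\sqcup S_1$. Let $\bar\phi$ be a closed surjective map to $\bar H$ that is unramified at $S_0$, and let $\bar L$ be its field. The lifts of $\bar\phi$ to maps to $H$ form a torsor under $H^1(k,V)$ if any exist, and $(\chi\phi)^*\eta=\chi+\phi^*\eta$. Let $\cR$ be the set of lifts that factor through $D_w$ at every $w\notin S_0$.

If $\cR$ is nonempty, it is a torsor under the Selmer group $\cS\subset H^1(k,V)$ with local conditions $H^1(D_w,V)$ for $w\notin S_0$ and no condition at $S_0$. Let $\cS^*\subset H^1(k,V^*)$ be the dual Selmer group. Let $\cS_0^*$ be its subgroup of classes vanishing on $\Omega_{\bar L\cK}$.

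\begin{lemma}\label{lifts}
\begin{enumerate}
\item We have
\[|\cS|=|V|^{|S_0|}\,\frac{|V^\Gamma|}{\prod_{\gamma\in U}|V^\gamma|}\,\bigl|H^1(\bar G,\Hom(V,\Z/n))\bigr|\,[\cS^*:\cS_0^*].\]
\item There is a character $o_\beta$ of $\cS^*$, additive in $[\beta]\in H^2(\bar G,V)$, that is trivial if and only if $\cR\ne\emptyset$. It is trivial on $\cS_0^*$ if $n=1$, or if $[\bar\phi]$ pairs trivially with the classes $x\cup\beta$ and $\cB\beta$ of \eqref{thetas}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the Greenberg--Wiles formula, the local factor is $|V|$ at a prime of $S_0$ and $1$ at every other finite place. It is $|V^\gamma|^{-1}$ at the infinite place corresponding to $\gamma\in U$. So it suffices to prove
\[|\cS_0^*|=|H^0(k,V^*)|\,|H^1(\bar G,\Hom(V,\Z/n))|.\]
By Lemma~\ref{disjoint}, $\Gal(\bar L\cK/K)=\bar H\times\Gal(\cK/K)$. The classes vanishing on $\Omega_{\bar L\cK}$ therefore form the group $\Hom_\Delta(\bar H\times\Gal(\cK/K'),V^*)$. They are locally trivial at $S_0$.

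If $n=1$, then by (H2) the group $\Gal(K'/K)$ acts on $V^*$ by nontrivial scalars, while it acts trivially on the source. Both sides of the desired formula are then $1$.

If $n>1$, the group is the direct sum of $\bar\phi^*H^1(\bar G,V^*)$ and, when $V=\F_p$, the Kummer classes split by $k(\mu_{N^2})$. The first summand satisfies the dual local conditions by Lemma~\ref{solid}. A class in the second is locally trivial at $S$, so it satisfies them if and only if all its finite valuations are divisible by $p$. This holds exactly for the multiples of $\zeta$. Indeed, $k(\mu_{N^2})/k$ is cyclic unless $k$ is a number field with $n=2$. In that case (H3) shows that the classes lie among $\pm1,\pm2$, and that $\pm2$ has an odd valuation.

(2) There are local lifts $\phi_w\colon D_w\to G$ of $\bar\phi$. This follows from the cohomological dimension when $w\notin S$, and from the assumption on $N$ when $w\in S$. We take $\phi_w$ trivial for $w\in S_0$. As $p\nmid|\Delta|$, no nonzero class in $H^1(k,V^*)$ is locally trivial everywhere. By duality the same holds for $H^2(k,V)$, so a global lift $\phi$ exists. After conjugating by an element of $V$, it is a map to $H$ in our sense. Put
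\[x_w=\phi_w^*\eta-\phi^*\eta\in Z^1(\Omega_w,V),\qquad o_\beta(\psi)=\sum_w\inv_w(\psi\cup x_w).\]
This is independent of the choices and additive in $\beta$. By Poitou--Tate it vanishes on $\cS^*$ exactly when some $\chi\phi$ lies in $\cR$.

For $\theta$ as in \eqref{thetas}, regard $d\theta$ as a cocycle on $\bar G$. By definition,
\[\pair{d\theta}{[\bar\phi]}=\sum_w\inv_w(\phi_w^*\theta-\phi^*\theta).\]
For $\theta=\theta_x$ the right side is $o_\beta(\bar\phi^*x)$. For $\theta=\theta_\zeta$ it is $-o_\beta(\zeta)$, by \eqref{wu}. The description of $\cS_0^*$ in (1) completes the proof.
\end{proof}

\section{Random primes}\label{s-primes}

Fix a finite set $\Sigma$ of places containing the infinite places, those above $p$, and those ramified in $K$. Take it large enough that $K'$ has no unramified cyclic extension of degree $p$ split above $\Sigma$. For $T\supset\Sigma$ and an $\F_p[\Delta]$-module $W$, let $H^1_T(W)$ be the group of classes unramified outside $T$. By the choice of $\Sigma$, the map
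\begin{equation}\label{sha}H^1_T(W)\to\bigoplus_{w\in T}H^1(k_w,W)\end{equation}
is injective. Let $A_T$ be the maximal elementary abelian $p$-extension of $K'$ unramified outside $T$. Its degree is bounded in terms of $|T|$.

We may assume that the random primes avoid $\Sigma$. For a random prime $u$ we also choose $\Omega_u$ at random, by conjugating by a Haar random element of $\Omega$.

\begin{lemma}\label{chebotarev}
Fix $N$, $i$ and $B$, and let $T$ be the union of $\Sigma$ and $i$ random primes. With probability $1-o(1)$, the set $T$ has the following property. For every Galois $p$-extension $L/\cK$ of degree at most $B$ unramified outside $T$, and a further random prime $u$, the image of $\lambda_u$ in $\Gal(L/\cK)$ is within $o(1)$ of uniform.
\end{lemma}

We call such a set $T$ \emph{equidistributing}, with $B$ understood to be large enough for the fields in use.

\begin{proof}
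Over $\F_q(t)$, the genus of $L$ is $O(X)$. By Weil's bound, the Frobenius elements of a given degree are uniform, up to $o(1)$, in the coset of the geometric Galois group determined by that degree. Our choice of degree makes this coset asymptotically uniform.

Let $k$ be a number field. Up to $o(1)$, the choice of $\Omega_u$ gives a uniform prime $\mathfrak u$ of $\cK$ of norm at most $X$, and $\lambda_u$ is uniform in its Frobenius class. Consider the nontrivial irreducible characters $\rho$ of all the groups $\Gal(L/\cK)$, for all possible $T$, as Artin characters of $\cK$. They have conductor $X^{O(1)}$ and boundedly many ramified primes. Put $\rho(\mathfrak u)=0$ at those primes, and extend $\rho$ multiplicatively to squarefree ideals. Fix $\epsilon>0$, and let $\mathcal X$ be the set of $\rho$ with
\[\Bigl|\sum_{\mathrm N\mathfrak u\le X}\rho(\mathfrak u)\Bigr|\ge\epsilon X/\log X.\]

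The series $\sum_{\mathfrak a}\rho(\mathfrak a)\overline{\rho'(\mathfrak a)}\,\mathrm N\mathfrak a^{-s}$ over squarefree $\mathfrak a$ equals $L(s,\rho\otimes\bar\rho')$ times a function that is holomorphic and $O(1)$ for $\operatorname{Re}s\ge3/4$. Finite $p$-groups are monomial. So for $\rho\ne\rho'$ this $L$-function is a product of $L$-functions of nontrivial Hecke characters, and is entire. The convexity bound and the divisor bound give a constant $A$ such that, for $Y\ge2$,
\[\sum_{\mathfrak a}\rho(\mathfrak a)\overline{\rho'(\mathfrak a)}\exp(-\mathrm N\mathfrak a/Y)\ll\begin{cases}X^AY^{3/4}&\text{if }\rho\ne\rho',\\ Y(\log Y)^A&\text{if }\rho=\rho'.\end{cases}\]
Take $Y=X^h$ for an integer $h\ge4A+4$. For $\rho\in\mathcal X$, the sum of $\rho(\mathfrak a)$ over products of $h$ distinct primes of norm at most $X$ is $\gg Y(\log X)^{-h}$ in absolute value. Rotate these sums to be positive, add them, and apply Cauchy--Schwarz in $\mathfrak a$. This gives
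\[|\mathcal X|^2Y^2(\log X)^{-2h}\ll Y^2\bigl(|\mathcal X|(\log X)^A+|\mathcal X|^2/X\bigr),\]
and so $|\mathcal X|\ll(\log X)^{A+2h}$.

Only finitely many $\rho$ are unramified outside $\Sigma$, and for large $X$ they are not in $\mathcal X$, by Chebotarev's theorem. For each $\rho\in\mathcal X$ choose a ramified prime outside $\Sigma$. The probability that $T$ contains one of these is $o(1)$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{elementary}
For each $\F_p[\Delta]$-module $W$, each $z\in W$ and each $u\in\cP_N\setminus\Sigma$, we can choose $\chi_{u,z}\in H^1_{\Sigma\cup\{u\}}(W)$ with $\chi_{u,z}(\tau_u)=z$, independently of the framing, so that the following hold.
\begin{enumerate}
\item For $u\ne u'$ and $y\in W^*$, the difference $\pair y{\chi_{u',z}(\lambda_u)}-\pair{\chi_{u,y}(\lambda_{u'})}z$ depends only on $y$, $z$ and the images of $\lambda_u,\lambda_{u'}$ in $\Gal(A_\Sigma/K')$.
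\item If $\Sigma\subset T\subset\Sigma\cup\cP_N$ and $u\notin T$, the restrictions of $\chi_{u,z}$ to the places of $T$ depend only on $z$ and the image of $\lambda_u$ in $\Gal(A_T/K')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Poitou--Tate and \eqref{local}, a class with value $z$ at $\tau_u$ and restrictions $(x_w)_{w\in\Sigma}$ exists if and only if
\[\sum_{w\in\Sigma}\inv_w(\psi\cup x_w)=-\pair{\psi(\lambda_u)}z\qquad\text{for all }\psi\in H^1_\Sigma(W^*).\]
By the injectivity of \eqref{sha} a solution exists. We choose one depending only on $z$ and the image of $\lambda_u$ in $\Gal(A_\Sigma/K')$. This proves (2) for $T=\Sigma$. Part (1) is now the reciprocity law for $\chi_{u,y}\cup\chi_{u',z}$, and it implies (2) at the remaining places of $T$.
\end{proof}

Give $W\times W^*$ the quadratic form $\pair yz$. Call $(z,y)$ and $(z',y')$ \emph{orthogonal} if
\[\pair{gy}{z'}+\pair{y'}{gz}=0\qquad\text{for all }g\in\Delta.\]
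Call a family $(z_u,y_u)_u$ \emph{admissible} if $\pair{y_u}{z_u}=0$ for all $u$ and members with distinct indices are orthogonal. The quadratic form vanishes on the span of an admissible family, so that span has order at most $|W|$.

\begin{lemma}\label{bilinear}
Suppose $(z,y)$ and $(z',y')$ are not orthogonal. For independent random framed primes $u,u'$, uniformly in functions $a,a'$ bounded by $1$,
\[\E\,a(u)a'(u')\,e\bigl(\pair y{\chi_{u',z'}(\lambda_u)}+\pair{y'}{\chi_{u,z}(\lambda_{u'})}\bigr)=o(1).\]
\end{lemma}

\begin{proof}
We may assume that $a$ and $a'$ are each supported on one Frobenius element of $\Gal(A_\Sigma/K')$. By Lemma~\ref{elementary}(1), the phase is then a constant plus $\rho_u(\lambda_{u'})$, where
\[\rho_u(\sigma)=\pair{\chi_{u,y}(\sigma)}{z'}+\pair{y'}{\chi_{u,z}(\sigma)}\]
is a character of $\Omega_{\cK}$. We have $\rho_u(g\tau_ug^{-1})=\pair{gy}{z'}+\pair{y'}{gz}$, so $\rho_u$ is ramified above $u$. Hence $\rho_{u_1}\ne\rho_{u_2}$ for distinct primes $u_1,u_2$. By Cauchy--Schwarz, the squared absolute value of the expectation is at most
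\[\E_{u_1,u_2}\bigl|\E_{u'}\,e\bigl((\rho_{u_1}-\rho_{u_2})(\lambda_{u'})\bigr)\bigr|+o(1),\]
which is $o(1)$ by Lemma~\ref{chebotarev}.
\end{proof}

Let $\rk(S)$ be the minimal number of generators of $\pi_S$. It is bounded in terms of $|S|$.

\begin{lemma}\label{tight}
For each positive integer $a$, the quantity $\limsup_X\E\,p^{a\rk(S)}$ is bounded independently of $m$ and $N$. For each $\epsilon>0$,
\[\LIM\Prob\bigl(\rk(S')>\epsilon m\text{ for some }S'\subset S\bigr)=0.\]
\end{lemma}

\begin{proof}
Put $W=\F_p[\Gamma]^a$, so that $p^{a\rk(S)}=|\Hom_\Gamma(\pi_S,W)|$. Each element of this group has the form $\chi=\chi_0+\sum_{u\in S}\chi_{u,z_u}$ with $\chi_0\in H^1_\Sigma(W)$, and it kills every $\lambda_u$. Therefore
\[p^{a\rk(S)}\le|W|^{-m}\sum_{\chi_0}\ \sum_{(z_u,y_u)_u}e\Bigl(\sum_u\pair{y_u}{\chi(\lambda_u)}\Bigr).\]
If some $\pair{y_u}{z_u}\ne0$, averaging over the framing of $u$ kills the term. If two pairs are not orthogonal, fix the other primes and apply Lemma~\ref{bilinear}. So only admissible families contribute in the limit. Their number is at most $|W|^m$ times the number of subspaces of $W\times W^*$, which proves the first claim. For the second, apply Markov's inequality to each of the $2^m$ subsets, with $a>2/\epsilon$.
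\end{proof}

\begin{lemma}\label{symbol}
Let $V$ be a simple $\F_p[\Gamma]$-module. Let $A/k$ be a Galois extension unramified outside $T\supset\Sigma$, with $A/\cK$ a $p$-extension of bounded degree. Suppose $c\in Z^2(\Gal(A/k),V^*)$ is a coboundary on $\Omega_w$ for all $w\in T$. Then $c=d\kappa$ for a cochain $\kappa$ on $\Omega$ unramified outside $T$.

If moreover $c$ is not a coboundary on $\Gal(A/k)$ and $T$ is equidistributing, then $\kappa(\lambda_u)$ is within $o(1)$ of uniform in $V^*$, conditionally on the image of $\lambda_u$ in $\Gal(A/\cK)$.
\end{lemma}

\begin{proof}
The first claim is dual to the injectivity of \eqref{sha}. For $a\in\Omega_A$ and $g\in\Omega$ we have $\kappa(ga)=\kappa(g)+g\kappa(a)$ and $\kappa(ag)=\kappa(a)+\kappa(g)$. So $\kappa$ restricts to an equivariant homomorphism $\Omega_A\to V^*$. If this restriction were zero, $\kappa$ would factor through $\Gal(A/k)$. It is therefore surjective, since $V^*$ is simple. Apply the equidistribution property to the fixed field of its kernel.
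\end{proof}

\section{Analysis of the Lyndon--Hochschild--Serre spectral sequence}\label{s-lhs}

Keep the notation $V,\bar G,\eta,\beta,J$ of \S\ref{ss-lifts}. We write $E_r^{a,b}$ for the spectral sequence of $V\subset G$ with coefficients in $\Z/n$. The group $\bar G$ acts on the cohomology of $V$ through $\Gamma$, so taking invariants is exact.

\subsection{The ratio of moments}

The universal coefficient sequence
\[0\to\Ext(V,\Z/n)\to H^2(V,\Z/n)\to\Hom(\textstyle\bigwedge^2V,\Z/n)\to0\]
attaches to each class an alternating form, its \emph{commutator}. The differential $d_2^{0,2}$ vanishes on $\Ext(V,\Z/n)^\Gamma$. Indeed, this group is zero unless $n>1$ and $V=\F_p$. In that case it is generated by the restriction of $\theta_\zeta$, whose coboundary is inflated from $\bar G$.

Thus $d_2^{0,2}$ is defined on invariant alternating forms. Let $\mathcal O$ be its kernel there, so that $|\mathcal O|=|E_3^{0,2}|/|E_2^{0,1}|$. Put
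\[R=\frac{|V^\Gamma|}{\prod_{\gamma\in U}|V^\gamma|}\,|E_2^{1,1}|\,|\mathcal O|.\]

\begin{lemma}\label{ratio}
We have $|H^3(G,\Z/n)|\,M_H=R\,|J|\,M_{\bar H}$.
\end{lemma}

\begin{proof}
Omit the coefficients $\Z/n$. The kernel of $H^3(\bar G)\to H^3(G)$ has order $|H^3(\bar G)|/|J|$, and this is the product of the orders of the images of $d_2^{1,1}$ and $d_3^{0,2}$. Hence $|H^1(G)|=|H^1(\bar G)|\,|\ker d_2^{0,1}|$ and
\[|H^2(G)|=\frac{|H^2(\bar G)|\,|\ker d_2^{0,1}|}{|E_2^{0,1}|}\cdot\frac{|E_2^{1,1}|\,|E_3^{0,2}|\,|J|}{|H^3(\bar G)|}.\]
Also $|H^{\Gamma'}|=|V^{\Gamma'}|\,|\bar H^{\Gamma'}|$ for every subgroup $\Gamma'\subset\Gamma$, by coprimality. Substitute these into the definition of $M_H$.
\end{proof}

\subsection{Affine cochains}

For the rest of this section assume $n>1$. Let $\Lambda$ be $\F_p$, $\Z/n$ or $\Z/np$, so that $\Hom(V,\Lambda)=V^*$. A cochain in $C^i(G,\Lambda)$ is \emph{affine} if it has the form
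\[c\cup\eta+c',\qquad c\in C^{i-1}(\bar G,V^*),\quad c'\in C^i(\bar G,\Lambda).\]
It determines $c$, its \emph{linear part}, as one sees by taking the last argument in $V$. Its coboundary is affine with linear part $dc$. Affine cochains of degree at least $2$ vanish on $V$.

\begin{lemma}\label{affine}
\begin{enumerate}
\item If $\theta\in C^2(G,\Lambda)$ and $d\theta$ is affine with linear part $c$, then $\theta|_V$ represents an invariant class, and $d_2^{0,2}[\theta|_V]=\pm[c]$. Every invariant class arises in this way. If $[\theta|_V]=0$, then $\theta$ is an affine cochain plus a coboundary.
\item If a class in $H^3(G,\Lambda)$ vanishes on $V$, and its resulting image in $H^1(\bar G,H^2(V,\Lambda))$ is zero, then it has an affine representative.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $C^\bullet(G,\Lambda)$ as in \cite[Chapter II]{HS}, so that the first page has terms $C^a(\bar G,H^b(V,\Lambda))$. The first page of the affine subcomplex maps isomorphically onto the rows $b=0,1$. The quotient complex $\mathcal Q$ therefore has the rows $b\ge2$ as its first page. This gives $H^2(\mathcal Q)=H^2(V,\Lambda)^{\bar G}$ and an exact sequence
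\[0\to H^1(\bar G,H^2(V,\Lambda))\to H^3(\mathcal Q)\to H^3(V,\Lambda).\]
Both parts follow, the formula for $d_2^{0,2}$ being its definition.
\end{proof}

Let $\alpha\in Z^3(G,\Z/n)$. A \emph{linearization} of $\alpha$ is a cochain $\theta\in C^2(G,\Z/np)$ such that $\theta^\flat$ and $\alpha-d\theta$ are both affine. Write $c_1$ and $c_2$ for their respective linear parts. Then $c_2$ is a cocycle. Since $c_2\cup\eta$ takes values in $\Z/n$, the cochain $d\theta^\flat$ is inflated from $\bar G$, so $c_1$ is a cocycle too. We call
\[([c_1],[c_2])\in H^1(\bar G,V^*)\times H^2(\bar G,V^*)\]
the \emph{symbol} of $\theta$.

\begin{lemma}\label{zero-symbol}
If $\alpha$ has a linearization with symbol zero, then its class is inflated from $H^3(\bar G,\Z/n)$.
\end{lemma}

\begin{proof}
Write $c_1=dc_0$. Then $\theta^\flat$ is $d(c_0\cup\eta)$ plus an inflated cochain. Subtracting from $\theta$ a coboundary and an inflated cochain, we can make $\theta^\flat=0$ without changing $c_2$. Now $\theta$ takes values in $\Z/n$. If $c_2=dc$, then $\alpha-d(\theta+c\cup\eta)$ is inflated.
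\end{proof}

\subsection{Three types of classes}

Let $x_1,\dots,x_r$ be the coordinate cocycles $V^r\rtimes G\to V$. For $\varepsilon\in\{0,1\}^r$, let $m_\varepsilon\colon V^r\rtimes G\to G$ be the homomorphism $(x,g)\mapsto(\sum_i\varepsilon_ix_i)g$. Put
\[D^r\alpha=\sum_\varepsilon(-1)^{r-|\varepsilon|}m_\varepsilon^*\alpha.\]
This cocycle vanishes identically on each subgroup $\{x_i=0\}$.

\begin{proposition}\label{types}
Every $\alpha\in Z^3(G,\Z/n)$ satisfies one of the following.
\begin{itemize}
\item[(A)] Its class is nonzero on some subgroup of $V$ of order $p$.
\item[(B)] Either $D^3\alpha$ is cohomologous to $f(x_1\cup x_2\cup x_3)$ for a nonzero invariant trilinear form $f$, or $D^2\alpha$ is cohomologous to
\[\xi\cup x_1\cup x_2+\cB\bigl(\omega(x_1\cup x_2)\bigr),\]
where $\xi\in H^1(\bar G,(V\otimes V)^*)$ and the invariant bilinear form $\omega$ are not both zero.
\item[(C)] It has a linearization.
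\end{itemize}
\end{proposition}

\begin{proof}
As $p\nmid|\Gamma|$, we may compare classes after restriction to $V^r\times H$. For commuting $h_1,h_2,h_3\in H$, write $h_1\times h_2\times h_3$ for the image of the fundamental class of $\Z^3$. By the K\"unneth formula, $D^3\alpha$ is cohomologous to $f(x_1\cup x_2\cup x_3)$, where $f(z_1,z_2,z_3)=\pm\pair\alpha{z_1\times z_2\times z_3}$. Assume that $f=0$ and that (A) fails.

The group $H_3(V,\Z)$ is generated by the classes $z_1\times z_2\times z_3$ and the images of $H_3$ of cyclic subgroups. Indeed, in the K\"unneth decomposition for a product of cyclic groups $C_i$ of order $p$, the term $\operatorname{Tor}(C_i,C_{i'})$ is reached from the diagonal of $C_i\times C_{i'}$. So $\alpha|_V$ lies in $\Ext(\bigwedge^2V,\Z/n)$. It therefore equals $\cB c$ for an invariant class $c\in H^2(V,\F_p)$, and it vanishes if the commutator of $c$ does.

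The second difference of $c$ is $\omega(x_1\cup x_2)$, where $\omega$ is this commutator up to sign. Hence $D^2\alpha-\cB(\omega(x_1\cup x_2))$ has trivial class on the product of any two factors of $V\times V\times H$. By K\"unneth it is cohomologous to $\xi\cup x_1\cup x_2$, where
\[\xi(h)(z_1,z_2)=\pm\pair\alpha{h\times z_1\times z_2}.\]
As $f=0$, the equivariant homomorphism $\xi$ factors through $\bar H$. So (B) holds unless $\xi=\omega=0$, which we now assume.

Then $[\alpha|_V]=0$, and $\alpha$ has an image in $E_2^{1,2}=\Hom_\Gamma(\bar H,H^2(V,\Z/n))$. Pulling back the spectral sequence to $\Z^2\subset\Z^3$ shows that the commutator of this image is $\pm\xi=0$. The image thus takes values in $\Ext(V,\Z/n)$, which maps to zero in $\Ext(V,\Z/np)$. By Lemma~\ref{affine}(2), $\alpha-d\theta$ is affine for some $\theta\in C^2(G,\Z/np)$.

Now $d\theta^\flat$ is affine, and $\cB[\theta^\flat|_V]=[\alpha|_V]=0$. So $[\theta^\flat|_V]$ lifts to an invariant class in $H^2(V,\Z/np)$. Subtract from $\theta$ a cochain with affine coboundary that restricts to this lift, as provided by Lemma~\ref{affine}(1). The same lemma shows that $\theta^\flat$ is then affine up to a coboundary. Subtracting a coboundary from $\theta$ gives a linearization.
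\end{proof}

\section{Computation of the moments}\label{s-moments}

Keep the notation of \S\ref{ss-lifts}, and take $m$ so that $N$ is large for $H$. Fix $I\subset\{1,\dots,m\}$ with $|I|\ge6|V|$. Let $S_0$ consist of the random primes indexed by $I$, and let $S_1$ consist of the others.

By Lemma~\ref{chebotarev} and Markov's inequality, with probability $1-o(1)$ the set $S_1$ is \emph{typical} in the following sense: for each $0\le i\le2m$, the union of $T_1=\Sigma\cup S_1$ and $i$ further random primes is equidistributing with probability $1-o(1)$.

Fix a typical $S_1$ and a surjective map $\bar\phi$ to $\bar H$ that is closed for $S_1$. It is closed for $S$ exactly when all primes of $S_0$ split completely in $\bar L$. Let $\E'$ denote expectation over $S_0$ conditional on this event. The primes of $S_0$ remain independent. The event has probability $|\bar H|^{-|I|}+o(1)$ by Lemma~\ref{disjoint}, so conditioning on it preserves estimates of the form $o(1)$.

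The \emph{coloring} of a lift $\phi$ is the tuple $z=(\phi(\tau_u))_{u\in S_0}\in V^I$. We call $z$ and $\phi$ \emph{balanced} if every element of $V$ occurs at least $|I|/(2|V|)$ times in $z$. Balanced lifts are surjective.

\begin{proposition}\label{step}
There is $\delta_0>0$, depending only on $V$, such that the following hold with $\mathcal E=|V|^{\rk(S_1)}\exp(-\delta_0|I|)$. The implied constants depend only on $H$ and $K/k$.
\begin{enumerate}
\item $\E'\,\#\{\text{closed surjective unbalanced lifts}\}=O(\mathcal E)+o(1)$.
\item $\E'\,\#\{\text{closed balanced lifts}\}=R\cdot1_J([\bar\phi])+O(\mathcal E)+o(1)$.
\item If $\alpha\in H^3(G,\Z/n)$ is not inflated from $\bar G$, then $\E'\sum_\phi e(\pair\alpha{[\phi]})=o(1)$, where $\phi$ runs over the closed balanced lifts.
\end{enumerate}
\end{proposition}

\subsection{The Fourier expansion}

The lifts unramified outside $\Sigma\cup S$ with coloring $z$ are the maps
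\begin{equation}\label{param}\phi=\chi\phi_0,\qquad\chi=\sum_{u\in S_0}\chi_{u,z_u},\end{equation}
where $\phi_0$ runs over the boundedly many lifts unramified outside $T_1$. Put $A=\bar L\cK A_{T_1}$. By Lemma~\ref{elementary}(2), whether $\phi$ lies in $\cR$ depends only on $\phi_0$, $z$ and the images of the $\lambda_u$ in $\Gal(A/\cK)$. Two elements of $\cR$ with the same coloring differ by an element of $\Hom_\Gamma(\pi_{S_1},V)$. So each coloring occurs at most $|V|^{\rk(S_1)}$ times in $\cR$.

Let $\theta$ be a linearization of a cocycle $\alpha$. For $\phi\in\cR$ put $\Phi_\theta(\phi)=\int(\phi^*\alpha,t)$, with $t_w\in C^2(D_w,\Z/n)$ for $w\notin S_0$ and $t_u=\phi^*\theta$ for $u\in S_0$. This is a trivialization because $\phi(\Omega_u)\subset V$ and $\zeta$ vanishes on $\Omega_u$. If $\phi$ is closed, then $\Phi_\theta(\phi)=\pair\alpha{[\phi]}$ by Lemma~\ref{solid}. For every $n$, including $n=1$, we also allow $\alpha=\theta=0$, with $\Phi_0=0$.

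For $y\in(V^*)^I$ define
\[Z_\theta(z,y)=\E'\sum_{\phi\in\cR\text{ with coloring }z}e\Bigl(\Phi_\theta(\phi)+\sum_{u\in S_0}\pair{y_u}{\phi(\lambda_u)}\Bigr).\]
An element of $\cR$ is closed if and only if it kills every $\lambda_u$. Therefore
\begin{equation}\label{fourier}
\E'\sum_{\phi\text{ closed with coloring }z}e(\pair\alpha{[\phi]})=|V|^{-|I|}\sum_yZ_\theta(z,y).
\end{equation}

\begin{lemma}\label{vanish}
We have $Z_\theta(z,y)=o(1)$ if $(z_u,y_u)_u$ is not admissible. We have $Z_\theta(z,0)=o(1)$ if $z\ne0$ and the symbol of $\theta$ is nonzero.
\end{lemma}

\begin{proof}
We first compute $\Phi_\theta$ when $n>1$. By \eqref{wu}, every lift $\phi$ satisfies
\[\phi^*\alpha=\partial(\phi^*\theta)+c\cup\phi^*\eta+c',\qquad c=\bar\phi^*c_2-\zeta\cup\bar\phi^*c_1.\]
Here $c'$ depends only on $\bar\phi$, and both $c$ and $c'$ vanish on $\Omega_u$ for $u\in S_0$.

The class of $c$ is locally trivial, as we may check over the completions of $K$. For $\bar\phi^*c_2$ this follows as in Lemma~\ref{solid}. For $\zeta\cup\bar\phi^*c_1$, the first factor vanishes at $S_1$ and the second vanishes at infinity. At the other places we are pairing a unit with an unramified character. So Lemma~\ref{symbol} gives $c=d\kappa$ with $\kappa$ unramified outside $T_1$.

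Write $\phi$ as in \eqref{param}. Choose $b_0$ unramified outside $T_1$ with $\partial b_0=c\cup\phi_0^*\eta+c'$. Then $b=\phi^*\theta+b_0+\kappa\cup\chi$ satisfies $\partial b=\phi^*\alpha$. For $u\in S_0$, both $b_0$ and $\kappa$ restrict to unramified cocycles on $\Omega_u$. By \eqref{local},
\begin{equation}\label{phase}
\Phi_\theta(\phi)=\sum_{w\in T_1}\inv_w(t_w-b)-\sum_{u\in S_0}\pair{\kappa(\lambda_u)}{z_u}.
\end{equation}
Fix $\phi_0$ and the images of all the $\lambda_u$ in $\Gal(A/\cK)$. This fixes membership in $\cR$ and the first sum in \eqref{phase}.

For any $n$, it follows that $\Phi_\theta$ is then a sum of functions of the individual primes of $S_0$, independent of their framings. Replacing $\lambda_u$ by $\lambda_u\tau_u$ multiplies the summand of $Z_\theta(z,y)$ by $e(\pair{y_u}{z_u})$. So the expectation vanishes unless every $\pair{y_u}{z_u}$ is zero. If the pairs at $u$ and $u'$ are not orthogonal, fix the other primes. The only terms of the phase involving both $u$ and $u'$ are those in Lemma~\ref{bilinear}, which proves the first claim.

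For the second claim, Lemma~\ref{disjoint} shows that $\Gal(A/K)$ is the product of $\bar H$, $\Gal(\cK/K)$ and an elementary abelian group. The character $\zeta$ is a nonzero character of the middle factor. By K\"unneth, a nonzero symbol makes $c$ nonzero in the cohomology of this product. Lemma~\ref{symbol} and \eqref{phase}, applied at a prime with $z_u\ne0$, give the claim.
\end{proof}

\begin{lemma}\label{combinatorics}
There is $\delta_1>0$, depending only on $V$, such that the number of admissible $(z,y)$ with $z$ nonzero and unbalanced is $O(|V|^{|I|}\exp(-\delta_1|I|))$. If $(z,y)$ is admissible and $z$ is balanced, then $y_u=\omega z_u$ for a unique equivariant linear map $\omega\colon V\to V^*$, and $\pair{\omega a}a=0$ for all $a\in V$.
\end{lemma}

\begin{proof}
Let $Q$ be the span of an admissible family, so that $|Q|\le|V|$. Suppose that $|Q|=|V|$ and that each element of $Q$ occurs at least $|I|/(2|V|)$ times. By Chernoff's bound, this excludes only $O(|V|^{|I|}\exp(-\delta_1|I|))$ families. Any two elements of $Q$, equal or not, are then orthogonal. So $gQ\subset Q^\perp=Q$ for all $g\in\Delta$. Thus $Q$ is a submodule, and its projection to $V$ is $0$ or $V$. Accordingly $z$ is zero or balanced.

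If $z$ is balanced, then $Q$ surjects onto $V$, so it is the graph of a linear map $\omega$. The supposition above holds, so $\omega$ is equivariant. It is alternating because the quadratic form vanishes on $Q$.
\end{proof}

If $n=1$, then $\omega=0$ by (H2). If $n>1$, these maps $\omega$ are the invariant alternating forms. For each one, Lemma~\ref{affine}(1) gives $\theta_\omega\in C^2(G,\Z/n)$ with affine coboundary, whose restriction to $V$ has commutator $\pm\omega$. Choose the sign so that
\[\inv_u(\phi^*\theta_\omega)=\pair{\omega z_u}{\phi(\lambda_u)}\qquad(u\in S_0).\]
To see that this is possible, note that $H^2(V,\Z/n)$ is generated by bilinear cocycles and $\Ext(V,\Z/n)$. Formula \eqref{local} applies to the former. The latter vanishes on $\Omega_u$, because characters of $\Omega_u$ of order $p$ lift to $\Z/np$.

If $\theta$ is a linearization of $\alpha$, then so is $\theta+\theta_\omega$, and the definitions give
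\begin{equation}\label{shift}Z_\theta(z,\omega z)=Z_{\theta+\theta_\omega}(z,0).\end{equation}

\subsection{Counting lifts}

\begin{proof}[Proof of Proposition~\ref{step}(1)]
Apply \eqref{fourier} with $\alpha=\theta=0$. We have $|Z_0(z,y)|\le|V|^{\rk(S_1)}$. By Lemmas~\ref{vanish} and \ref{combinatorics}, the nonzero unbalanced colorings contribute $O(\mathcal E)+o(1)$.

The elements of $\cR$ with coloring $0$ are the lifts that are closed for $S_1$, and they do not depend on $S_0$. By Lemma~\ref{disjoint}, a surjective one is closed for $S$ with conditional probability $|V|^{-|I|}+o(1)$. They too contribute $O(\mathcal E)+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}(2)]
If $[\bar\phi]\notin J$ there is no closed lift, so assume $[\bar\phi]\in J$. For balanced $z$, only the terms $Z_0(z,\omega z)$ in \eqref{fourier} can contribute in the limit.

Suppose $n>1$. The cochain $\theta_\omega$ is a linearization of $0$ with symbol $(0,\pm d_2^{0,2}\omega)$. If $\omega\notin\mathcal O$, the term is $o(1)$ by \eqref{shift} and Lemma~\ref{vanish}. If $\omega\in\mathcal O$, we can change $\theta_\omega$ by an affine cochain so that $d\theta_\omega$ is inflated from a cocycle $\bar\alpha$ on $\bar G$. Then $\pair{\bar\alpha}{[\bar\phi]}=0$ because $[\bar\phi]\in J$. For $\phi\in\cR$, compute this pairing with $b=\phi^*\theta_\omega$, taking $t_w=b$ outside $S_0$ and $t_u=0$ on $S_0$. We obtain
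\[\sum_{u\in S_0}\pair{\omega z_u}{\phi(\lambda_u)}=0,\]
so $Z_0(z,\omega z)=Z_0(z,0)$.

The unbalanced colorings form an exponentially small proportion of $V^I$. For every $n$, the expectation we want is therefore
\[|\mathcal O|\,|V|^{-|I|}\,\E'|\cR|+O(\mathcal E)+o(1).\]

Let $\cS_1^*$ be the dual Selmer group formed with $S_0$ empty. By Lemma~\ref{lifts}(1) it has order $O(|V|^{\rk(S_1)})$. The group $\cS^*$ consists of its elements that vanish on all $\lambda_u$ with $u\in S_0$. An element outside $\cS_0^*$ does so with conditional probability at most $p^{-|I|}+o(1)$. Hence $\E'|\cS^*\setminus\cS_0^*|=O(\mathcal E)+o(1)$.

When $\cS^*=\cS_0^*$, Lemma~\ref{lifts} shows that $\cR\ne\emptyset$ and $|\mathcal O|\,|V|^{-|I|}|\cR|=R$. Otherwise both sides of this equation are $O(|\cS^*\setminus\cS_0^*|)$. Taking expectations finishes the proof.
\end{proof}

\subsection{Oscillation of the fundamental class}

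\begin{proof}[Proof of Proposition~\ref{step}(3)]
Here $n>1$. We fix a balanced coloring $z$ and show that the left side of \eqref{fourier} is $o(1)$, treating each case of Proposition~\ref{types} in turn.

\medskip\noindent\emph{Case (A).}
Choose $u\in S_0$ such that $\alpha$ is nonzero on $\langle z_u\rangle$. Let $\ell\colon\langle z_u\rangle\to\F_p$ send $z_u$ to $1$, and let $\delta\ell$ be its carry cocycle. On $\langle z_u\rangle$ we have $\alpha=a\,\ell\cup\delta\ell+d\vartheta$ for some $a\in\F_p^\times$ and some cochain $\vartheta$.

Let $\phi$ be closed with coloring $z$. Consider the character $\Omega_u\to\Z/p^2$ sending $\tau_u$ to $1$ and $\lambda_u$ to $0$, and write it in base $p$ as $\ell_0+p\ell_1$. Then $\ell_0=\phi^*\ell$ and $d\ell_1=-\phi^*\delta\ell$ modulo $p$. So we can take $t_u=a\,\ell_0\cup\ell_1+\phi^*\vartheta$.

Now change the framing by replacing $\lambda_u$ with $\lambda_u\tau_u^p$. The closed lifts do not change, while $\ell_1$ changes by a fixed nonzero unramified character. By \eqref{local}, every $\pair\alpha{[\phi]}$ changes by the same nonzero amount. The expectation is therefore $0$.

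\medskip\noindent\emph{Case (B).}
Let $r=3$ or $r=2$ according to which alternative holds. Choose $r$ primes $\mathbf u=(u_1,\dots,u_r)$ of $S_0$ with nonzero colors $z_1,\dots,z_r$. Fix the other primes, and let $T$ be their union with $T_1$. The lifts in question have the form
\[\phi=\chi_{u_1,z_1}\cdots\chi_{u_r,z_r}\phi_1,\]
where $\phi_1$ runs over a bounded set of lifts unramified outside $T$. Fix $\phi_1$.

Partition the tuples $\mathbf u$ into boundedly many cells, according to the restrictions of the $\chi_{u_i,z_i}$ to $T$ and the values $\chi_{u_i,z_i}(\lambda_{u_{i'}})$ for $i\ne i'$. On a cell $\mathcal C$, the indicator that $\phi$ is closed is a product of functions of the individual $u_i$.

Extend $\pair\alpha{[\phi]}$ to a function $\Phi(\mathbf u)$ of all tuples as follows. For each $w$ that is in $T$ or is a framed prime, and each homomorphism $\Omega_w\to G$, fix a cochain $t_w$ trivializing the pullback of $\alpha$. Take it in $C^2(D_w,\Z/n)$ when possible. Put $\Phi(\mathbf u)=\int(\phi^*\alpha,t)$, using these cochains at $T\cup\mathbf u$ and unramified ones elsewhere.

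Applying Cauchy--Schwarz once in each variable removes the functions of one variable. It therefore suffices to prove
\begin{equation}\label{box}
\E'\Bigl[\prod_\varepsilon1_{\mathcal C}(\mathbf u^\varepsilon)\cdot e(\Psi)\Bigr]=o(1),\qquad\Psi=\sum_\varepsilon(-1)^{r-|\varepsilon|}\Phi(\mathbf u^\varepsilon).
\end{equation}
Here $u_i^0,u_i^1$ are independent copies of $u_i$, and $\mathbf u^\varepsilon=(u_i^{\varepsilon_i})_i$ for $\varepsilon\in\{0,1\}^r$. We may assume that these $2r$ primes are distinct and outside $T$. Let $T'$ be their union with $T$.

Suppose that all $\mathbf u^\varepsilon$ lie in $\mathcal C$, and put $x_i=\chi_{u_i^1,z_i}-\chi_{u_i^0,z_i}$. Then $x_i$ vanishes identically on $\Omega_w$ for all $w\in T'$ other than $u_i^0,u_i^1$. As $r\ge2$, some $x_i$ vanishes at each $w\in T'$, so the local cochains at $w$ cancel in pairs. Hence $\Psi=\int(a,t^0)$, where $t^0$ is zero on $T'$ and unramified elsewhere. The cocycle $a$ is the pullback of $D^r\alpha$ along the homomorphism $\Omega\to V^r\rtimes G$ given by the $x_i$ and the lift at $\varepsilon=0$.

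We may replace $D^r\alpha$ by the cocycle displayed in (B). Indeed, let $e_i$ be the endomorphism of $V^r\rtimes G$ that kills the $i$th coordinate. Both cocycles are fixed by $\prod_i(1-e_i^*)$. Their difference is therefore the coboundary of a cochain vanishing on every $\{x_i=0\}$, and the pullback of such a cochain vanishes at every place of $T'$.

For $r=2$, the cochain $j(\omega(x_1\cup x_2))$ also vanishes at every place of $T'$. So by \eqref{wu} we may replace the Bockstein term by $-\zeta\cup\omega(x_1\cup x_2)$. In both cases we arrive at
\[\Psi=\int(c\cup x_r,t^0),\qquad c=\psi\cup x_{r-1},\qquad\psi=\begin{cases}f(x_1,-,-)&\text{if }r=3,\\ \bar\phi^*\xi-\zeta\omega&\text{if }r=2.\end{cases}\]
The cocycle $\psi$ takes values in $(V\otimes V)^*$. It is nonzero on $\Omega_K$: for $r=3$ because $x_1$ is surjective, and for $r=2$ by Lemma~\ref{disjoint}. It vanishes at $u_{r-1}^0$ and $u_{r-1}^1$. So $c$ vanishes identically at every place of $T'$.

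Put $T''=T'\setminus\{u_r^0,u_r^1\}$ and $A'=\bar L\cK A_{T''}$. Then $c$ is a $V^*$-valued cocycle on $\Gal(A'/k)$ that does not depend on $u_r^0,u_r^1$. We claim that it is not a coboundary there. The inertia elements $\tau$ above $u_{r-1}^1$ are central in $\Gal(A'/K)$. They are killed by $\psi$, and their images under $x_{r-1}$ span $V$. For suitable $\sigma\in\Gal(A'/K)$ and $\tau$ we thus have
\[c(\sigma,\tau)-c(\tau,\sigma)=\psi(\sigma)(x_{r-1}(\tau),-)\ne0.\]
A coboundary is symmetric on commuting elements that act trivially, so the claim follows.

Take $\kappa$ from Lemma~\ref{symbol}, and compute with $b=\kappa\cup x_r$. By \eqref{local},
\[\Psi=\pair{\kappa(\lambda_{u_r^0})}{z_r}-\pair{\kappa(\lambda_{u_r^1})}{z_r}.\]
By Lemma~\ref{elementary}(2), the indicator in \eqref{box} depends on $u_r^1$ only through its Frobenius element in $\Gal(A'/\cK)$. The set $T''$ is equidistributing with probability $1-o(1)$. Averaging over $u_r^1$ and applying Lemma~\ref{symbol} proves \eqref{box}.

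\medskip\noindent\emph{Case (C).}
Let $\theta$ be a linearization of $\alpha$. By Lemmas~\ref{vanish} and \ref{combinatorics} and by \eqref{shift}, it suffices to show $Z_{\theta+\theta_\omega}(z,0)=o(1)$ for each $\omega$. Since $\alpha$ is not inflated, the linearization $\theta+\theta_\omega$ has nonzero symbol by Lemma~\ref{zero-symbol}. So Lemma~\ref{vanish} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{moments}}

We induct on $|H|$, proving the following statement along with the theorem.
\begin{itemize}
\item[$(*)$] For some $\delta>0$, the expected number of closed surjective maps to $H$ that are unramified at fewer than $\delta m$ primes of $S$ has $\LIM$ equal to $0$.
\end{itemize}
Both statements are clear for $H=1$. Otherwise choose $V$ as in \S\ref{ss-lifts}, and assume both for $\bar H$, with constant $\delta$.

For a closed surjective map $\bar\phi$ to $\bar H$, let $S_1\subset S$ be the set of primes where it ramifies, and let $I$ index the rest. Choose $\epsilon>0$ with $\epsilon\log|V|<\delta_0\delta$. Call $\bar\phi$ \emph{good} if $|I|\ge\delta m$ and $\rk(S_1)\le\epsilon m$. By $(*)$ and Lemma~\ref{tight}, the probability that some $\bar\phi$ is not good has $\LIM$ equal to $0$. The number of closed maps to $H$ or to $\bar H$ is at most $|H|^{\rk(S)}$, which has bounded second moment by Lemma~\ref{tight}. By Cauchy--Schwarz, we may therefore omit or include the bad $\bar\phi$ and their lifts in any of our expectations.

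Group the remaining maps according to $(I,S_1,\bar\phi)$. Goodness and the class $[\bar\phi]$ depend only on this triple. The triple occurs exactly when the primes of $S_0$ split in $\bar L$. So we may replace each sum over lifts by its expectation under $\E'$. Atypical $S_1$ contribute $o(1)$, since all counts are bounded in terms of $m$. For good $\bar\phi$ the quantity $\mathcal E$ decays exponentially in $m$, and the expected number of $\bar\phi$ is bounded. The errors in Proposition~\ref{step} therefore vanish in the limit.

By part (1) of that proposition, only balanced lifts contribute. They are unramified at $\delta m/(2|V|)$ or more primes of $S$, which proves $(*)$ for $H$.

For $\alpha\in H^3(G,\Z/n)$, put $F(\alpha)=\E\sum_\phi e(\pair\alpha{[\phi]})$, summing over all closed surjective maps to $H$. If $\alpha$ is not inflated, then $\LIM F(\alpha)=0$ by part (3). If $\alpha$ is inflated from $\bar\alpha$, then part (2) and the inductive hypothesis give
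\[\LIM F(\alpha)=R\,M_{\bar H}\sum_{\bar s\in J}e(\pair{\bar\alpha}{\bar s}).\]
This is $0$ if $\alpha\ne0$. If $\alpha=0$, it is $R|J|M_{\bar H}=|H^3(G,\Z/n)|M_H$ by Lemma~\ref{ratio}. Fourier inversion on $H_3(G,\Z/n)$ completes the induction. \qed

\section{From moments to the measure}\label{s-measure}

We use the following result of Sawin and Wood. It combines \cite[Theorem 1.8 and \S7]{SW} with \cite[Theorem 1.6]{SWm}, as in the proof of \cite[Theorem 1.4]{SW}.

\begin{theorem}[Sawin--Wood]\label{robust}
Suppose that $n=1$ or $1\in U$, and let $\cL$ be a level of $p$-groups. Let $Y_1,Y_2,\dots$ be random oriented groups in $\cL$. Suppose that for every $\bH$ with $H\in\cL$, the expectation of $\Sur(Y_i,\bH)$ tends to $M_H$ if $H_\Gamma=1$ and to $0$ otherwise. Then $\Prob(Y_i\cong\bH)$ tends to $\nu(\{Y\mid Y^{\cL}\cong\bH\})$ for every such $\bH$.
\end{theorem}

The condition on $U$ holds in our setting. A number field with $n>2$ is totally complex, and if $n=2$ then $|\Gamma|$ is odd.

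\begin{proof}[Proof of Theorem~\ref{distribution}]
Let $a=\dim\Hom_\Gamma(\pi_S,\F_p)$, so that $k[S]=k$ if and only if $a=0$. For $a\ge1$ the Gaussian binomial coefficients satisfy
\[\sum_{i=0}^h(-1)^ip^{\binom i2}\binom ai_p=(-1)^hp^{\binom{h+1}2}\binom{a-1}h_p.\]
Give $\F_p^i$ the trivial action, and let $\Sur(\pi_S,\F_p^i)$ count equivariant surjections. The identity shows that
\begin{equation}\label{sieve}
1_{k[S]=k}=\sum_{i\ge0}\frac{(-1)^i\Sur(\pi_S,\F_p^i)}{(p-1)(p^2-1)\cdots(p^i-1)},
\end{equation}
and that the partial sums are alternately upper and lower bounds.

Let $\bH=(H,s)$ with $H_\Gamma=1$. Then $H$ and $\F_p^i$ have no common nontrivial $\Gamma$-quotient. So $\Sur(\bpi_S,\bH)\Sur(\pi_S,\F_p^i)$ counts the surjections onto $H\times\F_p^i$ whose class maps to $s$. The abelianization of $G$ has order prime to $p$, so
\[H^2(G\times\F_p^i,\Z/n)=H^2(G,\Z/n)\oplus H^2(\F_p^i,\Z/n).\]
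Summing Theorem~\ref{moments} over the classes above $s$ therefore gives
\[\LIM\E\bigl[\Sur(\bpi_S,\bH)\Sur(\pi_S,\F_p^i)\bigr]=M_H\,p^{-i(|U|-1)}\gcd(n,p)^{\binom i2}.\]

Insert these limits into \eqref{sieve}. By Euler's identities the resulting series converges to $M_H\,c$, where $c>0$ is the product in the statement of the theorem. The alternating bounds justify the exchange of limits, so
\[\LIM\E\bigl[\Sur(\bpi_S,\bH)\,1_{k[S]=k}\bigr]=M_H\,c.\]
Taking $H=1$ proves the first claim.

Conditionally on $k[S]=k$, the $\bH$-moment thus tends to $M_H$ when $H_\Gamma=1$. It is identically $0$ when $H_\Gamma\ne1$. There are countably many $\bH$, so all these moments converge along every sequence $X=X_m$ that grows fast enough. Theorem~\ref{robust} applies along each such sequence, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubic}]
Take $k=\Q$, $\Gamma=\Z/3$, $p=n=2$ and $N=2^m$. Let $\cL$ be generated by the $2$-groups with $\Gamma$-action of order at most $4|H|$. Simple $\F_2[\Gamma]$-modules have order at most $4$. So a pro-$2$ $\Gamma$-group $Y$ is isomorphic to $H$ as a group if and only if $Y^{\cL}$ is. Sum Theorem~\ref{distribution} over the finitely many isomorphism classes of actions and orientations on $H$. The result is the $\nu$-probability that the maximal pro-$2$ quotient is $H$. This is $p_H$, by the proof of \cite[Theorem 1.1]{SW}.
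\end{proof}

\section{Existence and non-existence}\label{s-nonexistence}

\begin{proof}[Proof of Theorem~\ref{support}]
If the probability is positive, then $\bH$ occurs by Theorem~\ref{distribution}.

For the converse we use the criterion for nonzero probability in \cite[\S7]{SW}. Write $\bH=(H,s)$. For a level of $p$-groups, the criterion says that the probability is positive provided every simple $\F_p[\Gamma]$-module $V\in\cL$ satisfies
\begin{equation}\label{criterion}
|H^1(G,\Hom(V,\Z/n))|\,|H^2(G,V)^{\cL,s}|\le|H^1(G,V)|\,\frac{\prod_{\gamma\in U}|V^\gamma|}{|V^\Gamma|}.
\end{equation}
Here $H^2(G,V)^{\cL,s}$ is the group of classes $\beta$ whose extension of $H$ lies in $\cL$ and for which, when $n>1$, the class $s$ pairs trivially with $x\cup\beta$ and $\cB\beta$ as in \eqref{thetas}.

Suppose that $\bH=\bpi_S^{\cL}$. Apply Lemma~\ref{lifts} with $S_0=\emptyset$, with $H$ in place of $\bar H$, and with $\bar\phi$ the quotient map. Since $V\in\cL$, we have $\cS=H^1(G,V)$.

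For $\beta\in H^2(G,V)^{\cL,s}$, the character $o_\beta$ is trivial on $\cS_0^*$. If it is trivial on all of $\cS^*$, then $\bar\phi$ has a closed lift to the extension defined by $\beta$. The image of this lift is either a complement to $V$ or the whole extension. The latter is impossible, because $H$ is the largest quotient of $\pi_S$ in $\cL$. So $\beta=0$.

Thus $\beta\mapsto o_\beta$ embeds $H^2(G,V)^{\cL,s}$ in the dual of $\cS^*/\cS_0^*$. The formula for $[\cS^*:\cS_0^*]$ in Lemma~\ref{lifts}(1) now gives \eqref{criterion}.
\end{proof}

\end{document}
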